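\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\ip[1]{\left\langle#1\right\rangle}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\abs[1]{\left\lvert#1\right\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Adjoint reconstruction for effective stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a singular measure $\mu$ on the torus, the Kaczmarz algorithm expands each $f\in L^2(\mu)$ as $\sum\ip{f,g_n}e^{2\pi inx}$, where $\{g_n\}$ is a Parseval frame. Berner, Herr, and Jorgensen asked for which $\mu$ the two sequences can be interchanged. We show that it is necessary that $\mu(B(x,\rho^2))/\mu(B(x,\rho))\to1$ in measure. This condition is also sufficient if $\mu$ is singular at a polynomial rate, in particular if its support has upper box dimension less than one, and no slower rate is enough. For every singular measure, we characterize Ces\`aro summability of the interchanged series, and we construct another Parseval frame for which the interchange is valid. Finally, we extend the Kwapie\'n--Mycielski theorem to a class of decreasing step sizes, where capacity takes the place of Lebesgue measure.
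\end{abstract}

\maketitle

\section{Introduction}

Suppose that we wish to recover a function $f\in L^2(\mu)$ from the numbers $\ip{f,e_n}$, where $e_n=e^{2\pi inx}$ and $\mu$ is a singular probability measure on $[0,1)$. The Kaczmarz algorithm does this, and it produces a Parseval frame $\{g_n\}$ with $f=\sum_{n\ge0}\ip{f,g_n}e_n$. If $\{e_n\}$ and $\{g_n\}$ were dual frames, we would also have
\begin{equation}\label{adjoint}
f=\sum_{n=0}^\infty\ip{f,e_n}g_n,
\end{equation}
a formula whose coefficients are the data themselves. We call the right side the \emph{adjoint series} of $f$. Since $\{e_n\}$ is not a frame, it need not converge in norm. For which measures does it converge?

The first expansion has several origins. Building on work of Clark \cite{Cl}, Poltoratski \cite{Po} proved that Taylor series of model space functions converge in $L^2$ of the Clark measure. Kwapie\'n and Mycielski \cite{KM} showed that a stationary sequence is effective exactly when its spectral measure is singular or is Lebesgue measure, and Herr and Weber \cite{HW} deduced Fourier series for all singular measures. Extensions to mixed measures and to several variables appear in \cite{Be,BHJW}. Such expansions cannot always be replaced by frames of exponentials: de Dios Pont, Liehr, and Taylor \cite{DLT} proved that the ternary Cantor measure has none.

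The problem of when \eqref{adjoint} holds for all $f$ was posed by Berner, Herr, and Jorgensen \cite{BHJ}, who call this the \emph{adjoint Fourier frame property}. They proved it for discrete measures. They also built two very lacunary Cantor measures, one with the property and one without it. Their results do not decide the question for the ternary Cantor measure.

We show that the answer is governed by the condition
\begin{equation}\label{slow}
\frac{\mu(B(x,\rho^2))}{\mu(B(x,\rho))}\longrightarrow1\quad\text{in $\mu$-measure as }\rho\to0.
\end{equation}
If the adjoint series of a single function $f$ converges, then \eqref{slow} holds on $\{f\ne0\}$. The converse is true if $\mu$ is singular at a polynomial rate, which covers every measure whose support has upper box dimension less than one (Theorem \ref{main}). In particular, for the ternary Cantor measure the adjoint series of every nonzero function diverges.

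For measures that are singular at a slower rate, we do not obtain a criterion for ordinary convergence. We show that \eqref{slow} is then no longer sufficient, and that a small discrete perturbation destroys the property for any measure that is not discrete. For Ces\`aro summability we obtain a criterion with no restriction on the singular measure.

Section 3 proves that \eqref{slow} is necessary, and Section 4 proves the converse and its sharpness. Section 5 treats summability. In Section 6 we change the auxiliary sequence in two ways. First, every singular measure admits some Parseval frame for which both expansions hold. Second, we determine when the algorithm converges if its step sizes have concave reciprocals.

\subsection{Note on AI Use}
The results, proofs, and text of this paper were produced by an AI model. They have not been checked by a human referee.

\section{Preliminaries}

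\subsection{Measures on the torus}
We identify $[0,1)$ with the torus, write $\abs{x-y}$ for the distance on it, and write $B(x,\rho)$ for open balls. The letters $c$ and $C$ denote positive absolute constants. We use two standard differentiation theorems. If $\mu$ is singular, then $\mu(B(x,\rho))/\rho\to\infty$ for $\mu$-almost every $x$. If $\tau$ is a finite measure, then $\tau(B(x,\rho))/\mu(B(x,\rho))\to\frac{d\tau}{d\mu}(x)$ for $\mu$-almost every $x$.

\begin{defn}
We say that $\mu$ \textbf{splits slowly on $E$} if \eqref{slow} holds in $\mu$-measure on $E$. We omit $E$ when it is the whole torus.
\end{defn}

By iteration, replacing $\rho^2$ with $\rho^a$ for any fixed $a>1$ gives the same condition.

\begin{defn}
We say that $\mu$ is \textbf{singular at rate $\eta$} if for every small $\delta>0$ there is a Borel set $X$ such that $\mu(X^c)\le\eta(\delta)$ and the $\delta$-neighborhood of $X$ has Lebesgue measure at most $\eta(\delta)$. If we can take $\eta(\delta)=\delta^\gamma$ for some $\gamma>0$, then $\mu$ is \textbf{polynomially singular}.
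\end{defn}

A measure whose support has upper box dimension less than one is polynomially singular, with $X$ equal to the support.

Put $\hat\mu(n)=\int e_{-n}\,d\mu$ and $\mathcal P_r(t)=(1-r^2)/\abs{1-re^{2\pi it}}^2$, and define
\[
C_\mu(z)=\int\frac{d\mu(x)}{1-ze^{-2\pi ix}},\qquad
P_\mu(re^{2\pi it})=\int\mathcal P_r(t-x)\,d\mu(x).
\]
We have $\abs{1-re^{2\pi it}}\ge2\abs t$. If $\mu$ is a probability measure, then $2\operatorname{Re}C_\mu=1+P_\mu$, and comparing coefficients gives
\begin{equation}\label{shift}
C_{e_k\mu}=z^kC_\mu+\ell_k\qquad(k\in\mathbb Z).
\end{equation}
Here $\ell_k$ is a sum of $\abs k$ monomials, with exponents between $0$ and $k$ and coefficients of modulus at most one.

\subsection{The Kaczmarz algorithm and model spaces}
Except in Section 6.2, $\mu$ is a singular Borel probability measure, and norms are those of $L^2(\mu)$. Let $\Pi_n$ be the orthogonal projection onto $\mathbb Ce_n$. The \textbf{auxiliary sequence} is defined by $g_n=e_n-\sum_{k<n}\ip{e_n,e_k}g_k$. Put
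\[
S_Nf=\sum_{n=0}^N\ip{f,g_n}e_n,\qquad R_Nf=S_N^*f=\sum_{n=0}^N\ip{f,e_n}g_n.
\]
Then $I-S_N=(I-\Pi_N)\cdots(I-\Pi_0)$, so $I-S_N$ and $I-R_N$ are contractions. The function $b=1-1/C_\mu$ is inner, and $1-\abs b^2=\abs{1-b}^2P_\mu$. The \textbf{model space} $\mathcal H(b)=H^2\ominus bH^2$ has reproducing kernel $k^b_w(z)=(1-\overline{b(w)}b(z))/(1-\bar wz)$.

\begin{thm*}[\cite{Cl,Po,KM,HW}]
For every $f\in L^2(\mu)$ we have $S_Nf\to f$ in norm. The normalized Cauchy transform
\[
V_\mu f=(1-b)C_{f\mu}=\sum_{n\ge0}\ip{f,g_n}z^n
\]
is a unitary map of $L^2(\mu)$ onto $\mathcal H(b)$.
\end{thm*}

Thus $\{g_n\}$ is a Parseval frame and $V_\mu g_n$ is the projection of $z^n$ onto $\mathcal H(b)$. Applying the Pythagorean theorem at each step of the algorithm gives
\begin{equation}\label{tail}
\norm{u-S_Nu}^2=\sum_{n>N}\abs{\ip{u,g_n}}^2.
\end{equation}
Also, $R_Nf\to f$ weakly, so the adjoint series can converge only to $f$.

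\begin{lem}\label{reflect}
For all $f$ and $N$, $\norm{f-R_Nf}=\norm{(I-S_N)(e_N\bar f)}$.
\end{lem}

\begin{proof}
The map $f\mapsto e_N\bar f$ is an antiunitary involution that conjugates $\Pi_n$ to $\Pi_{N-n}$. It therefore conjugates $I-S_N$ to $I-R_N$.
\end{proof}

\begin{lem}\label{meansquare}
Let $\mu$ be any probability measure and let $u\in L^2(\mu)$. Let $F=\sum_{n\ge0}c_nz^n$ have bounded coefficients, and put $u_n=\sum_{k\le n}c_ke_k$. Then for $0<r<1$,
\[
(1-r^2)\sum_{n\ge0}r^{2n}\norm{u-u_n}^2=\iint\abs{u(x)-F(re^{2\pi it})}^2\mathcal P_r(t-x)\,dt\,d\mu(x).
\]
\end{lem}

\begin{proof}
For fixed $x$ and $\abs w<1$,
\[
\sum_{n\ge0}(u(x)-u_n(x))w^n=\frac{u(x)-F(we^{2\pi ix})}{1-w}.
\]
Apply Parseval's identity on $\abs w=r$ and integrate in $x$.
\end{proof}

For $F=V_\mu u$ the left side is at most $\norm u^2$, so the triangle inequality gives
\begin{equation}\label{weighted}
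\int_0^1\abs{V_\mu u(re^{2\pi it})}^2P_\mu(re^{2\pi it})\,dt\le4\norm u^2.
\end{equation}

\section{A Necessary Condition for Adjoint Reconstruction}

By Lemma \ref{reflect}, formula \eqref{adjoint} asks the algorithm to recover $e_N\bar f$ within $N$ steps. We show that in $N$ steps it recovers almost none of the oscillation of a function on short arcs near which $\mu$ is dense.

\subsection{Main Estimate}
Write $u_J$ for the $\mu$-average of $u$ on an arc $J$.

\begin{lem}[Oscillation Lemma]\label{osc}
Let $K\ge7$ and $r=e^{-1/N}$. Let $\mathcal J$ be a family of disjoint arcs of length $s$ and positive $\mu$-measure. Suppose that $P_\mu(re^{2\pi it})\ge K$ whenever $t$ is within $Ks$ of an arc of $\mathcal J$. Then for all $u\in L^2(\mu)$ and $n\le2N$,
\[
\Big(\sum_{J\in\mathcal J}\int_J\abs{u-u_J}^2d\mu\Big)^{1/2}\le\norm{u-S_nu}+CK^{-1/2}\norm u.
\]
\end{lem}

\begin{proof}
Put $h_J=(u-u_J)\chi_J$ and $h=\sum_Jh_J$. Let $O$ be the set of points within $Ks$ of an arc of $\mathcal J$, and write $z=re^{2\pi it}$. By \eqref{weighted},
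\[
\int_O\abs{V_\mu h(z)}^2dt\le4\norm h^2/K.
\]

Now let $t\notin O$, and let $d_J\ge Ks$ be its distance from $J$. Let $\kappa_J$ be the value of $(1-ze^{-2\pi ix})^{-1}$ at the center of $J$. For $x\in J$,
\[
\abs{\frac1{1-ze^{-2\pi ix}}-\kappa_J}\le\frac{\pi s}{d_J}\abs{\kappa_J}\le\frac12\abs{\kappa_J}.
\]
Hence $\abs{C_{\chi_J\mu}(z)}\ge\frac12\abs{\kappa_J}\mu(J)$. Since $\int h_J\,d\mu=0$, we also have
\[
\abs{C_{h_J\mu}(z)}\le\frac{\pi s}{d_J}\abs{\kappa_J}\,\mu(J)^{1/2}\norm{h_J}.
\]
Multiplying by $\abs{1-b(z)}$ and comparing, we get
\[
\abs{V_\mu h_J(z)}\le\frac{2\pi s}{d_J}\,\frac{\norm{h_J}}{\mu(J)^{1/2}}\abs{V_\mu\chi_J(z)}.
\]
The arcs are disjoint, so $\sum_J(s/d_J)^2\le C/K$. By the Cauchy--Schwarz inequality and the bound $\int_0^1\abs{V_\mu\chi_J(z)}^2dt\le\mu(J)$,
\[
\int_{O^c}\abs{V_\mu h(z)}^2dt\le\frac CK\sum_J\norm{h_J}^2=\frac CK\norm h^2.
\]

Together the two estimates give
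\[
\sum_{k\le2N}\abs{\ip{h,g_k}}^2\le e^4\int_0^1\abs{V_\mu h(z)}^2dt\le\frac CK\norm h^2.
\]
Finally, $\norm h^2=\ip{u,h}=\sum_k\ip{u,g_k}\overline{\ip{h,g_k}}$. Splitting this sum at $k=n$ and using \eqref{tail}, we obtain
\[
\norm h^2\le CK^{-1/2}\norm u\norm h+\norm{u-S_nu}\norm h.\qedhere
\]
\end{proof}

\begin{thm}[Two-Scale Estimate]\label{twoscale}
Let $f\in L^2(\mu)$ and $E=\{f\neq0\}$. Let $0<\delta_j\le\rho_j\to0$, and let $N_j$ be integers with $N_j\delta_j\to\infty$. Suppose that for every $A>0$,
\begin{equation}\label{dense}
\inf_{\abs{t-x}\le A\rho_j}P_\mu(e^{-1/N_j}e^{2\pi it})\to\infty\quad\text{in $\mu$-measure on }E.
\end{equation}
Then
\[
\frac1{N_j}\sum_{N_j<n\le2N_j}\norm{f-R_nf}^2\ge\int\Big(1-\frac{\mu(B(x,\delta_j))}{\mu(B(x,\rho_j))}\Big)\abs f^2d\mu-o(1).
\]
Condition \eqref{dense} holds if $\mu(B(x,\rho_j))/(N_j\rho_j^2)\to\infty$ in $\mu$-measure on $E$.
\end{thm}

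\begin{proof}
We drop the index $j$ and assume $\norm f=1$. For $r=e^{-1/N}$ we have $\mathcal P_r(t)\ge cN/(1+N^2\abs t^2)$. Since $N\rho\to\infty$, this gives the last statement.

Fix $K\ge7$. For large $j$, partition the torus into arcs of equal length $s\in[K\rho,2K\rho]$. By averaging over rotations of the partition, we may assume that the points within $\rho$ of an endpoint have $\abs f^2\mu$-measure at most $2/K$. Let $\mathcal J$ consist of the arcs that satisfy the hypothesis of Lemma \ref{osc}. By \eqref{dense}, they carry all but $o(1)$ of $\abs f^2\mu$. Let $X$ be the set of $x$ for which $B(x,\rho)$ lies in an arc of $\mathcal J$. Then $\int_{X^c}\abs f^2d\mu\le2/K+o(1)$.

Let $\tilde f$ equal $f_J$ on each arc $J$ of the partition. Averaging is a contraction and continuous functions are dense, so $\lVert f-\tilde f\rVert\to0$. Apply Lemma \ref{osc} to $e_n$ times the conjugate of $\tilde f$, and use Lemma \ref{reflect}. Uniformly in $n\le2N$, this gives
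\begin{multline*}
\sum_{J\in\mathcal J}\frac{\abs{f_J}^2}{\mu(J)}\iint_{J\times J}\big(1-\cos2\pi n(x-y)\big)\,d\mu(y)\,d\mu(x)\\
\le\norm{f-R_nf}^2+CK^{-1/2}+o(1).
\end{multline*}
Now average over $N<n\le2N$. The integrand is nonnegative, and its average is at least $1-1/(2N\delta)$ when $\abs{x-y}\ge\delta$. Moreover, for $\mu$-almost every $x\in X\cap J$,
\[
\frac{\mu(J\setminus B(x,\delta))}{\mu(J)}\ge1-\frac{\mu(B(x,\delta))}{\mu(B(x,\rho))}.
\]
So the average of the left side is at least
\[
\Big(1-\frac1{2N\delta}\Big)\int_X\Big(1-\frac{\mu(B(x,\delta))}{\mu(B(x,\rho))}\Big)\lvert\tilde f\rvert^2d\mu.
\]
Replacing $\tilde f$ by $f$ and $X$ by the torus changes the integral by at most $2/K+o(1)$. Since $K$ is arbitrary, the result follows.
\end{proof}

\subsection{Slow Splitting and Dimension}

\begin{thm}\label{necessary}
If the adjoint series of $f$ converges in norm, then $\mu$ splits slowly on $E=\{f\ne0\}$, and $\mu|_E$ is carried by a set of Hausdorff dimension zero.
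\end{thm}

\begin{proof}
We apply Theorem \ref{twoscale} twice. Its left side tends to zero by hypothesis.

First take $\rho_j=2^{-j}$ and $\delta_j=2^{-j-1}$. Since $\mu$ is singular, we can let $L_j\to\infty$ so slowly that $\mu(B(x,\rho_j))/(L_j\rho_j)\to\infty$ in measure. With $N_j=\lceil L_j/\rho_j\rceil$, we conclude that
\[
Y_j(x):=\frac{\mu(B(x,2^{-j}))}{\mu(B(x,2^{-j-1}))}\to1\quad\text{in measure on }E.
\]
If $I$ is a dyadic arc of length $2^{-j-1}$, then $\int_IY_j\,d\mu\le\mu(5I)$. Hence $\int Y_j\,d\mu\le5$. The nonnegative functions $\log Y_j$ are therefore uniformly integrable, and $\int_E\log Y_j\,d\mu\to0$. Averaging over $j$ and telescoping, we obtain
\begin{equation}\label{dimzero}
\frac{\log\mu(B(x,\rho))}{\log\rho}\to0\quad\text{in measure on }E.
\end{equation}
Along a subsequence this holds almost everywhere on $E$. So the lower local dimension vanishes almost everywhere on $E$, which gives the dimension statement \cite[Chapter 10]{Fa}.

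Next let $\rho_j\to0$ be arbitrary, and take $\delta_j=\rho_j^{3/2}$ and $N_j=\lceil\rho_j^{-7/4}\rceil$. Then $N_j\rho_j^2\le2\rho_j^{1/4}$, so \eqref{dimzero} implies \eqref{dense}. Hence $\mu(B(x,\rho_j^{3/2}))/\mu(B(x,\rho_j))\to1$ in measure on $E$. Thus $\mu$ splits slowly on $E$.
\end{proof}

For the usual fractal measures the error is as large as it can be.

\begin{cor}
Suppose that $\log\mu(B(x,\rho))/\log\rho\to\alpha\in(0,1)$ for $\mu$-almost every $x$, as is the case for the ternary Cantor measure. Then for every $f\in L^2(\mu)$, we have $\norm{f-R_nf}\to\norm f$ along a set of integers of density one.
\end{cor}

\begin{proof}
Choose $1/(2-\alpha)<a<a'<1$, and put $N_j=j$, $\rho_j=j^{-a}$, and $\delta_j=j^{-a'}$. Almost everywhere, $\mu(B(x,\rho_j))/(N_j\rho_j^2)\to\infty$ and $\mu(B(x,\delta_j))/\mu(B(x,\rho_j))\to0$. By Theorem \ref{twoscale}, the averages over $j<n\le2j$ of the nonnegative numbers $\norm f^2-\norm{f-R_nf}^2$ tend to zero.
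\end{proof}

\section{Characterization of the Adjoint Fourier Frame Property}

\subsection{Sufficiency}
Slow splitting lets us replace $e_N$ by a polynomial of much smaller degree. Polynomial singularity ensures that the algorithm recovers such a polynomial in $N$ steps.

\begin{lem}\label{rate}
If $\mu$ is polynomially singular, then there are $M$ and $\beta\in(0,1)$ such that
\[
\norm{p-S_Np}\le MD^2N^{-\beta}\norm p_\infty
\]
for every trigonometric polynomial $p$ of degree at most $D\le N/2$. Here $\norm p_\infty$ is the supremum over the whole torus.
\end{lem}

\begin{proof}
Put $t_n^2=\sum_{k>n}\lvert\hat b(k)\rvert^2$ and $r=e^{-1/n}$. Since $b$ is inner,
\[
(1-e^{-2})t_n^2\le\int_0^1\big(1-\abs{b(re^{2\pi it})}^2\big)dt\le\int_0^1\min\{1,4P_\mu(re^{2\pi it})\}\,dt.
\]
Take $\delta=n^{-1/3}$, and let $X$ be the set in the definition of polynomial singularity. Its $\delta$-neighborhood contributes at most $\delta^\gamma$ to the last integral. Off that neighborhood, the Poisson integral of $\mu|_X$ is at most $1/(2n\delta^2)$. The Poisson integral of $\mu|_{X^c}$ has mean at most $\delta^\gamma$. Hence $t_n=O(n^{-\beta})$ for some $\beta\in(0,1)$.

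By \eqref{shift}, $V_\mu e_k=z^k+(1-b)\ell_k$. So \eqref{tail} gives $\norm{e_k-S_Ne_k}\le Dt_{N-D}$ for $\abs k\le D$. Now sum over $k$, using $\abs{\hat p(k)}\le\norm p_\infty$.
\end{proof}

\begin{lem}\label{lowdegree}
Suppose that $\mu$ splits slowly on $E$, and let $0<a<1$. There are trigonometric polynomials $v_N$ of degree at most $N^{3a}$, with $\norm{v_N}_\infty\le1$, such that $v_N-e_N\to0$ in $\mu$-measure on $E$.
\end{lem}

\begin{proof}
Put $\rho=N^{-a}$ and $\varphi(t)=\max\{0,1-\abs t/\rho\}$, and define
\[
w_N(x)=\frac{\int\varphi(x-y)e_N(y)\,d\mu(y)}{\rho+\int\varphi(x-y)\,d\mu(y)}.
\]
Then $\abs{w_N}\le1$, and $w_N$ has Lipschitz constant at most $2\rho^{-2}$.

Fix $\epsilon\in(0,\frac12)$ and write $m=\mu(B(x,\rho))$. For $x\in E$ outside a set whose measure tends to zero, we have $\mu(B(x,N^{-2}))\ge(1-\epsilon)m$ and $\rho\le\epsilon m$. At such a point the numerator is $m(e_N(x)+O(\epsilon+1/N))$ and the denominator is $m(1+O(\epsilon+1/N))$. Thus $w_N-e_N\to0$ in measure on $E$.

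Let $v_N$ be the Fej\'er mean of $w_N$ of degree $\lfloor\rho^{-3}\rfloor$. Then $\norm{v_N-w_N}_\infty=O(\rho\log(1/\rho))$, which tends to zero.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $\mu$ be polynomially singular, and let $f\in L^2(\mu)$. Then $f=\sum_{n\ge0}\ip{f,e_n}g_n$ in norm if and only if $\mu$ splits slowly on $\{f\ne0\}$. In particular, $\mu$ has the adjoint Fourier frame property if and only if it satisfies \eqref{slow}. The ``only if'' statements hold for every singular measure.
\end{thm}

\begin{proof}
Necessity is Theorem \ref{necessary}. For sufficiency, take $\beta$ from Lemma \ref{rate}, and take $v_N$ from Lemma \ref{lowdegree} with $a=\beta/7$. For any fixed trigonometric polynomial $q$, Lemma \ref{reflect} gives
\[
\norm{f-R_Nf}\le\norm{(e_N-v_N)\bar f}+\norm{\bar f-q}+\norm{(I-S_N)(v_Nq)}.
\]
The first term tends to zero by dominated convergence. The third is $O(N^{6\beta/7-\beta})$ by Lemma \ref{rate}. The second can be made arbitrarily small.
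\end{proof}

Both examples in \cite{BHJ} belong to the following family.

\begin{cor}\label{cantor}
Let $Q_1\ge4$, $Q_{k+1}\ge4Q_k$, and $0\le p_k\le\frac12$. Let $\mu$ be the distribution of $\sum_k\xi_k/Q_k$, where the digits $\xi_k\in\{0,1\}$ are independent and $\xi_k=1$ with probability $p_k$. Then $\mu$ has the adjoint Fourier frame property if and only if
\[
\lim_{Q\to\infty}\ \sum_{k:\ Q\le Q_k\le Q^2}p_k=0.
\]
\end{cor}

\begin{proof}
The support has upper box dimension at most $\frac12$, so Theorem \ref{main} applies. If the digits of two points first differ at the index $k$, then their distance lies between $2/(3Q_k)$ and $4/(3Q_k)$. For an interval $W$, let $\pi_W(x)$ be the product of the probabilities of the digits of $x$ over those $k$ with $Q_k\in W$. For $\delta<\rho/4$ it follows that
\begin{equation}\label{sandwich}
\pi_{(1/(2\rho),\,2/\delta]}(x)\le\frac{\mu(B(x,\delta))}{\mu(B(x,\rho))}\le\pi_{(2/\rho,\,1/(2\delta)]}(x).
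\end{equation}
The maximum of $\pi_W$ is $\prod_{Q_k\in W}(1-p_k)$, and it is attained with at least that probability. So $\pi_W\to1$ in measure if and only if $\sum_{Q_k\in W}p_k\to0$. Now take $\delta=\rho^2$. For small $\rho$, the first interval in \eqref{sandwich} is covered by two intervals of the form $[Q,Q^2]$. For large $Q$, the interval $[Q,Q^2]$ is covered by two intervals of the second form.
\end{proof}

For instance, take $Q_k=4^k$. The property holds if $p_k=1/(k\log k)$ for large $k$, and it fails if $p_k=1/k$ for large $k$. Both measures are continuous, since $\sum p_k=\infty$.

\subsection{Sharpness of the Rate}

\begin{thm}\label{unstable}
Suppose that $\mu$ is not discrete, and let $\epsilon>0$. There is a discrete measure $\tau$ of mass at most $\epsilon$ such that the normalization $\mu'$ of $\mu+\tau$ does not have the adjoint Fourier frame property. If $\mu$ splits slowly, then so does $\mu'$.
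\end{thm}

\begin{proof}
Let $\mu_c$ be the continuous part of $\mu$. Choose compact Lebesgue null sets $X_j$ with $\mu_c(X_j^c)\to0$. Choose $\rho_j\to0$ so that the $(j+2)\rho_j$-neighborhoods $O_j$ of $X_j$ have Lebesgue measures satisfying $\sum_j2^j\abs{O_j}\le\epsilon$. Since $\mu_c$ has no atoms, we can choose $\delta_j\le\rho_j$ with
\begin{equation}\label{split}
\frac{\mu_c(B(x,\delta_j))}{\mu_c(B(x,\rho_j))}\to0\quad\text{in $\mu_c$-measure}.
\end{equation}
Finally, choose integers $N_j\ge j/\delta_j$.

Let $\tau_j$ put mass $2^j/N_j$ at each multiple of $1/N_j$ that is within $(j+1)\rho_j$ of $X_j$. Its total mass is at most $2^j\abs{O_j}$. Put $\tau=\sum_j\tau_j$. If $t$ is within $j\rho_j$ of $X_j$, then $\tau_j$ has an atom within $1/N_j$ of $t$, so
\[
P_\tau(e^{-1/N_j}e^{2\pi it})\ge c2^j.
\]
Let $f$ be the indicator of the complement of the atoms of $\mu'$. We have just verified \eqref{dense} for $\mu'$ and $f$. By differentiation,
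\[
(\mu+\tau)(B(x,\rho))/\mu_c(B(x,\rho))\to1\quad\text{for $\mu_c$-almost every }x.
\]
Hence \eqref{split} and Theorem \ref{twoscale} give $\limsup_n\norm{f-R_nf}=\norm f>0$ in $L^2(\mu')$.

The last displayed limit also holds with $\tau$ omitted, and \eqref{slow} is automatic at atoms. So $\mu'$ splits slowly if $\mu$ does.
\end{proof}

\begin{cor}
Let $\eta$ be nondecreasing, with $\eta(\delta)/\delta^\gamma\to\infty$ as $\delta\to0$ for every $\gamma>0$. There is a singular probability measure that is singular at rate $\eta$, splits slowly, and does not have the adjoint Fourier frame property.
\end{cor}

\begin{proof}
We choose integers $m_j$ inductively, with $M_j=2^{j^2}m_j<m_{j+1}$. In Corollary \ref{cantor}, take $Q_k=4^k$, let $p_k=1/(jk)$ for $m_j<k<M_j$, and let $p_k=0$ otherwise. The resulting measure $\mu$ splits slowly. The sum of $p_k$ over the $j$th block tends to infinity, so $\mu$ is continuous.

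Carry out the preceding construction with $X_j=\operatorname{supp}\mu$, $\rho_j=4^{-m_j}$, $\delta_j=4^{-M_j}$, and $N_j=4^{2M_j}$. Condition \eqref{split} follows from \eqref{sandwich}. We have $\abs{O_j}\le C\sqrt{j\rho_j}$, and for fixed $j$, the number $\rho_j$ is a fixed positive power of $N_j^{-2}$. So we can take $m_j$ large enough that $2^j\abs{O_j}\le2^{-j}\eta(N_j^{-2})$.

It remains to check the rate. For $N_j^{-2}\le\delta<N_{j-1}^{-2}$, let $X$ consist of $\operatorname{supp}\mu$ and the multiples of $1/N_{j-1}$. Its $\delta$-neighborhood has Lebesgue measure $O(\sqrt\delta)$. It contains the atoms of $\tau_1,\dots,\tau_{j-1}$, so $\mu'(X^c)\le\sum_{i\ge j}2^{-i}\eta(N_i^{-2})\le\eta(\delta)$.
\end{proof}

\section{Summability of the Adjoint Series}

For Abel means the error can be computed asymptotically, with no assumption on the rate. Put
\[
R^{(r)}f=\sum_{n\ge0}r^n\ip{f,e_n}g_n,\qquad q_r(x)=\frac{C_\mu(r^2e^{2\pi ix})}{C_\mu(re^{2\pi ix})}.
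\]
At an atom of $\mu$ we have $q_r\to\frac12$ as $r\to1^-$. This value is extremal.

\begin{lem}\label{pick}
All values of $q_r$ lie in a fixed compact set that meets the half-plane $\{\operatorname{Re}q\le\frac12\}$ only at the point $\frac12$.
\end{lem}

\begin{proof}
The function $w\mapsto C_\mu(r^we^{2\pi ix})$ maps the right half-plane into itself. Let $\theta$ be its argument at $w=1$. By the Schwarz--Pick lemma at $w=1$ and $w=2$, the ratio $q_r(x)$ lies in the closed disk with center $1+\frac14e^{-i\theta}\cos\theta$ and radius $\frac34\cos\theta$. The least real part on this disk is $\frac12+\frac14(1-\cos\theta)(2-\cos\theta)$. Take the union of these disks over $\abs\theta\le\pi/2$.
\end{proof}

\begin{thm}\label{cesaro}
For every singular probability measure $\mu$ and every $f\in L^2(\mu)$,
\[
\lVert f-R^{(r)}f\rVert^2=\int(2\operatorname{Re}q_r-1)\abs f^2d\mu+o(1)\qquad(r\to1^-).
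\]
The adjoint series of $f$ is Ces\`aro summable in norm if and only if $q_r\to\frac12$ in $\mu$-measure on $\{f\ne0\}$. This holds whenever $\mu$ splits slowly on $\{f\ne0\}$.
\end{thm}

\begin{proof}
The two quadratic forms in the formula are bounded uniformly in $r$, so we may assume $\abs f\le1$ in proving it. Put $w_x=re^{2\pi ix}$ and $a(x)=1-b(w_x)$. The function $V_\mu R^{(r)}f$ is the projection of $C_{f\mu}(rz)$ onto $\mathcal H(b)$, which equals $\int f(x)k^b_{w_x}\,d\mu(x)$. Therefore
\begin{align*}
\lVert R^{(r)}f\rVert^2&=\iint f(x)\overline{f(y)}\,\frac{\overline{a(x)}+a(y)-\overline{a(x)}a(y)}{1-r^2e^{2\pi i(y-x)}}\,d\mu(x)\,d\mu(y)\\
&=2\operatorname{Re}\int\overline{f(y)}\,q_r(y)\,V_\mu f(r^2e^{2\pi iy})\,d\mu(y)-\sum_{n\ge0}r^{2n}\abs{\ip{f\bar a,e_n}}^2.
\end{align*}
Since $S_Nf\to f$, the Abel means $V_\mu f(r^2e^{2\pi iy})$ tend to $f$ in norm. So the first term is $2\int\operatorname{Re}q_r\abs f^2d\mu+o(1)$.

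The last sum is at most $\int_0^1\Theta^2\,dt$, where $\Theta=\mathcal P_r*(\abs a\mu)$. We have $\abs{a(x)}\le2/(1+P_\mu(w_x))$. On an arc $I$ of length $1-r$, we have $P_\mu(w_x)\ge c\mu(I)/(1-r)$, so $\int_I\abs a\,d\mu\le C(1-r)$. It follows that $\Theta\le C$. Also $\int_0^1\Theta\,dt=\int\abs a\,d\mu\to0$, because $P_\mu(w_x)\to\infty$ for $\mu$-almost every $x$. Thus the sum tends to zero. Since $\langle R^{(r)}f,f\rangle\to\norm f^2$, the formula follows.

By Lemma \ref{pick}, the formula gives the stated criterion for Abel summability. For a bounded sequence in a Banach space, Abel and Ces\`aro convergence are equivalent by the Hardy--Littlewood Tauberian theorem \cite[Chapter 4]{ABHN}. We apply this to $\{R_Nf\}$.

Finally, suppose that $\mu$ splits slowly on $\{f\ne0\}$. Put $\rho=1-r$ and $m=\mu(B(x,\sqrt\rho))$. The following estimates hold in measure on $\{f\ne0\}$. The ball $B(x,\rho^2)$ contributes $(1+o(1))m/\rho$ to $C_\mu(w_x)$. The rest of $B(x,\sqrt\rho)$ contributes $o(m/\rho)$. Its complement contributes $O(\rho^{-1/2})$, which is $o(m/\rho)$ by singularity. Hence $C_\mu(w_x)\sim m/\rho$. In the same way, $C_\mu(r^2e^{2\pi ix})\sim m/(2\rho)$.
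\end{proof}

Thus, for every singular measure, convergence of the adjoint series implies slow splitting, and slow splitting implies Ces\`aro summability.

\section{Changing the Auxiliary Sequence}

\subsection{An Interchangeable Parseval Frame for Every Singular Measure}
The obstruction in Section 3 comes from the choice of $\{g_n\}$ and not from the exponentials. To show this we perturb a basis into polynomials with successive spectra, a device familiar from Menshov-type representation theorems and used for Schauder frames by Lev and Tselishchev \cite{LT}.

\begin{thm}
For every singular probability measure $\mu$ there is a Parseval frame $\{h_n\}_{n\ge0}$ in $L^2(\mu)$ such that, for all $f\in L^2(\mu)$,
\[
f=\sum_{n=0}^\infty\ip{f,h_n}e_n=\sum_{n=0}^\infty\ip{f,e_n}h_n\quad\text{in norm}.
\]
\end{thm}

\begin{proof}
In finite dimensions we can take $h_n=g_n$. Otherwise, choose an orthonormal basis $\{\phi_k\}_{k\ge1}$ such that $\phi_k$ vanishes off a set $X_k$ with $\mu(X_k)\to0$. The normalized indicators of the atoms, together with the dyadic Haar basis of the continuous part, form such a basis. Fix a point $x_0$ that is not an atom, set $\phi_k(x_0)=0$, and put $\epsilon_k=10^{-k}$.

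We construct polynomials $y_1,z_1,y_2,z_2,\dots$ whose frequencies lie in consecutive disjoint intervals of nonnegative integers. A Kaczmarz series for $u$ can be made to start at any frequency $M$, by expanding $e_{-M}u$ and multiplying by $e_M$.

To construct $y_k$, expand $\phi_k$ with respect to the normalization of the singular measure
\[
\mu_k=\mu|_{X_k}+\epsilon_k^{-2}\big(\mu|_{X_k^c}+\delta_{x_0}\big).
\]
The coefficients have $\ell^2$ norm at most $\epsilon_k$, and the partial sums have norm at most $2$ in $L^2(\mu_k)$. Let $y_k$ be a partial sum with $\norm{y_k-\phi_k}\le\epsilon_k$. Every partial sum $y'$ of $y_k$ satisfies
\begin{equation}\label{weaknull}
\abs{\ip{f,y'}}\le2\norm{f\chi_{X_k}}+2\epsilon_k\norm f.
\end{equation}

To construct $z_k$, expand $\sqrt2\,\chi_{\{x_0\}}$ with respect to $(\mu+\delta_{x_0})/2$. The coefficients have $\ell^2$ norm one. In $L^2(\mu)$ the partial sums are bounded by $3$ and tend to zero. Given $L$, take a partial sum whose coefficient norm is at least $\frac12$ and whose $L^2(\mu)$ norm is at most $1/L$. Add $L$ copies of it, shifted into consecutive frequency intervals, and normalize the coefficients. For large $L$ we obtain $z_k$ with $\norm{\hat z_k}_{\ell^2}=1$, all of whose partial sums have norm at most $8/\sqrt L\le\epsilon_k$.

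Define operators by $Y\phi_k=y_k$, $Z\phi_k=z_k$, and $G\phi_k=\norm{\hat y_k}_{\ell^2}\phi_k$. Then $\norm{Y-I}\le\frac19$, $\norm Z\le\frac19$, and $\norm G\le\frac1{10}$. For a self-adjoint contraction $D$, put $A=Y^{-1}(I-ZD)$, so that $\norm{GA}\le\frac18$. By the binomial series, the map $D\mapsto(I-A^*G^2A)^{1/2}$ is a strict contraction of the set of self-adjoint contractions into itself. At its fixed point,
\[
YA+ZD=I,\qquad A^*G^2A+D^2=I.
\]
Define $h_n$ by
\[
\ip{f,h_n}=\sum_k\big(\ip{Af,\phi_k}\hat y_k(n)+\ip{Df,\phi_k}\hat z_k(n)\big),
\]
where at most one term is nonzero. Then $\sum_n\abs{\ip{f,h_n}}^2=\norm{GAf}^2+\norm{Df}^2=\norm f^2$.

Let $E_k$ be the projection onto the span of $\phi_1,\dots,\phi_{k-1}$. Each operator $\sum_{n\le N}\ip{\cdot,h_n}e_n$ has the form
\[
YE_kA+ZE_kD+\ip{A\,\cdot,\phi_k}y'+\ip{D\,\cdot,\phi_k}z',
\]
where $y'$ and $z'$ are partial sums of $y_k$ and $z_k$, and $k\to\infty$ with $N$. The vectors $\phi_k$, $y'$, and $z'$ are bounded and tend to zero weakly, by \eqref{weaknull} in the case of $y'$. So both these operators and their adjoints tend strongly to $I$.
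\end{proof}

\subsection{Decreasing Step Sizes}
Now let $\mu$ be any Borel probability measure, and let $H$ be the closed span of $\{e_n\}_{n\ge0}$ in $L^2(\mu)$. Every complete stationary sequence of unit vectors has this form up to unitary equivalence. Given step sizes $0<\omega_n\le1$ and $f\in H$, the \textbf{relaxed algorithm} is
\[
f_{-1}=0,\qquad c_n=\omega_n\ip{f-f_{n-1},e_n},\qquad f_n=f_{n-1}+c_ne_n.
\]
A direct computation gives
\begin{equation}\label{energy}
\norm{f-f_{n-1}}^2-\norm{f-f_n}^2=(2/\omega_n-1)\abs{c_n}^2\ge\abs{c_n}^2/\omega_n.
\end{equation}
Relaxation was used in \cite{CCPW} to stabilize stationary reconstructions. In \cite{BHJ} it is observed that the analysis operator of $\{e_n\}$ has trivial domain when $\mu$ is singular. With weights, this feature is exactly the condition for convergence.

\begin{thm}\label{relaxed}
Suppose that the sequence $1/\omega_n$ is concave and not identically one. The following are equivalent.
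\begin{enumerate}
\item[(i)] $f_n\to f$ in norm for every $f\in H$.
\item[(ii)] $\sum_{n\ge0}\omega_n\abs{\ip{f,e_n}}^2=\infty$ for every nonzero $f\in H$.
\item[(iii)] $\sum_{n\ge0}\omega_n\abs{\hat\sigma(n)}^2=\infty$ for every nonzero measure $\sigma$ with $0\le\sigma\le\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\psi_n=1/\omega_n-1$. This sequence is nonnegative and concave. Hence it is nondecreasing, it is $O(n)$, and it is positive for $n\ge1$.

(i)$\Rightarrow$(ii). Suppose that the sum is finite for some $u\ne0$. Then it is finite for $e_1u$. These two vectors are linearly independent, since otherwise $\abs{\ip{u,e_n}}$ would be a nonzero constant, while $\sum\omega_n=\infty$. Choose $m$ so that $\sum_{n>m}\omega_n\abs{\ip{y,e_n}}^2\le\frac14\norm y^2$ for all $y$ in their span. The map $f\mapsto f-f_m$ has range of codimension at most one, because $I-\omega_n\Pi_n$ is invertible for $n\ge1$. So for some $f$, the vector $y=f-f_m$ is nonzero and lies in that span. By \eqref{energy} and the Cauchy--Schwarz inequality, $\abs{\ip{f-f_N,y}}\ge\frac12\norm y^2$ for all $N\ge m$. Thus (i) fails.

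(ii)$\Rightarrow$(iii). Apply (ii) to the projection of $d\sigma/d\mu$ onto $H$, which is nonzero because $\hat\sigma(0)>0$.

(iii)$\Rightarrow$(i). Let $\Psi$ be the Fourier multiplier with symbol $\psi_{\abs n}$, acting on smooth functions on the torus. By concavity, $\psi_{\min\{\abs n,m\}}$ equals $\psi_0$ plus a nonnegative combination of the sequences $\min\{\abs n/j,1\}$, $1\le j\le m$. Each of these is the symbol of the identity minus convolution with a Fej\'er kernel. Since those kernels are probability densities, letting $m\to\infty$ gives two facts:
\begin{enumerate}
\item[(a)] $\Psi\phi\ge0$ at a point where a real function $\phi$ attains a nonnegative maximum;
\item[(b)] $\Psi\abs\phi^2\le2\operatorname{Re}(\bar\phi\,\Psi\phi)$ for complex $\phi$.
\end{enumerate}
The second comes from $\abs z^2-\abs w^2\le2\operatorname{Re}\bar z(z-w)$, as in the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}.

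The maps $f\mapsto f-f_n$ are contractions, so it suffices to treat $f=e_k$ with $k\ge0$. The recursion says that
\[
\psi_nc_n+\sum_{j\le n}\hat\mu(n-j)c_j=\ip{e_k,e_n}.
\]
Put $F=\sum c_nz^n$ and $W=F-z^k$, and let $\Psi$ act on each circle $\abs z=r<1$. By \eqref{shift},
\[
\Psi W+C_\mu W=p,\qquad\text{where }p=\ell_k-\psi_kz^k
\]
is a polynomial. Let $M=4\norm p_\infty^2$. On the circle $\abs z=r$, put $\phi=\abs W^2$ and $\sigma_r=\phi P_\mu$. By (b),
\[
(1+\Psi)\phi+\sigma_r\le2\norm p_\infty\sqrt\phi.
\]
Evaluating at a maximum point and using (a), we get $\phi\le M$. Hence $(1+\Psi)(\phi+\Omega\sigma_r)\le M$, where $\Omega=(1+\Psi)^{-1}$ has symbol $\omega_{\abs n}$. Using (a) again, we get $\Omega\sigma_r\le M$. Therefore
\[
\sum_{n\in\mathbb Z}\omega_{\abs n}\abs{\hat\sigma_r(n)}^2=\int_0^1\sigma_r\,\Omega\sigma_r\,dt\le M^2.
\]
Every weak limit point $\sigma$ of $\sigma_r\,dt$ as $r\to1^-$ satisfies the same bound, and $0\le\sigma\le M\mu$. By (iii), $\sigma=0$. So $\int_0^1\sigma_r\,dt\to0$.

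By Lemma \ref{meansquare}, the mean $(1-r^2)\sum_n r^{2n}\norm{f-f_n}^2$ is at most
\[
2\int_0^1\abs{1-r^ke_k(t)}^2\mathcal P_r(t)\,dt+2\int_0^1\sigma_r\,dt,
\]
which tends to zero. Since $\norm{f-f_n}$ is nonincreasing, it tends to zero as well.
\end{proof}

For constant step sizes, (iii) says that $\mu$ is singular, which is the Kwapie\'n--Mycielski condition. For powers it becomes a capacity condition.

\begin{cor}
Let $\omega_n=(n+1)^{-\gamma}$ with $0<\gamma\le1$. The relaxed algorithm converges for every $f\in H$ if and only if $\mu$ is carried by a set of zero capacity for the kernel $\abs x^{\gamma-1}$, or for $\log(1/\abs x)$ when $\gamma=1$. In that case
\[
f=\sum_{n\ge0}c_ne_n,\qquad\norm f^2=\sum_{n\ge0}\big(2(n+1)^\gamma-1\big)\abs{c_n}^2.
\]
\end{cor}

\begin{proof}
The sum in (iii) is finite exactly when $\sigma$ has finite energy for this kernel \cite[Chapter III]{KS}. A set of zero capacity carries no nonzero measure of finite energy. Conversely, under (iii) the potential of $\mu$ is infinite $\mu$-almost everywhere, since the restriction of $\mu$ to a set where its potential is bounded has finite energy. The set where the potential of a finite measure is infinite has zero capacity. The last identity follows from \eqref{energy}.
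\end{proof}

For the ternary Cantor measure, the algorithm therefore converges for all $f$ exactly when $\gamma\le1-\log2/\log3$.

\end{document}
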